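\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\partial_{\bar b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathbb F}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Magneto-micropolar fluids at critical regularity]
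{Stability of constant magnetic fields of any direction in 3D magneto-micropolar fluids in a strip domain: critical regularity and optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 3D incompressible magneto-micropolar equations without magnetic and angular viscosity between two no-slip walls. A constant magnetic field was known to be stable when it is transversal to the walls and the initial displacement is small in $H^6$ or a smoother space. We prove stability of every nonzero constant field, including those parallel to the walls. The displacement, velocity and angular velocity need only be small in a scaling-critical space that contains $B^{5/2}_{2,1}\times B^{1/2}_{2,1}\times B^{3/2}_{2,1}$. We also find the optimal decay rates for Sobolev data, and show that the result fails if $B^{1/2}_{2,1}$ is replaced by $H^{1/2}$.
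\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the following initial-boundary value problem in $\Omega=\R^2\times(0,1)$:
\begin{equation}\label{euler}
\begin{aligned}
\partial_t\tilde u+\tilde u\cdot\nabla\tilde u+\nabla\tilde p&=\nu\Delta\tilde u+\tilde b\cdot\nabla\tilde b+\kappa\curl\tilde w,\\
\partial_t\tilde b+\tilde u\cdot\nabla\tilde b&=\tilde b\cdot\nabla\tilde u,\\
\partial_t\tilde w+\tilde u\cdot\nabla\tilde w+\gamma\tilde w&=\kappa\curl\tilde u,\\
\dv\tilde u=\dv\tilde b=0,\qquad \tilde u|_{\partial\Omega}&=0,\qquad
(\tilde u,\tilde b,\tilde w)|_{t=0}=(\tilde u_0,\tilde b_0,\tilde w_0).
\end{aligned}
\end{equation}
The unknowns are the velocity $\tilde u$, the magnetic field $\tilde b$, the angular velocity $\tilde w$ and the total pressure $\tilde p$. We assume only that
\[
\gamma>0,\qquad \nu_0:=\nu-\kappa^2/\gamma>0 .
\]
This covers the choices $(\nu,\kappa,\gamma)=(\mu+\zeta,\zeta,2\zeta)$ of \cite{FHWZ} and $(\mu+\chi,2\chi,4\chi)$ of \cite{Z}. Our aim is to prove stability of the steady state $(0,\bar b,0)$ for every $\bar b\in\R^3\setminus\{0\}$, at the regularity dictated by scaling.

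\vskip .1in
Micropolar fluids were introduced by Eringen \cite{E}, and their conducting version by Ahmadi and Shahinpoor \cite{AS}. When $\kappa=0$ and $\tilde w=0$, \eqref{euler} is the viscous non-resistive MHD system. Its stability near a constant field in the whole space was proved by Lin--Xu--Zhang \cite{LXZ}, Xu--Zhang \cite{XZ} and Abidi--Zhang \cite{AZ}. Two-dimensional domains with boundary were treated by Ren--Xiang--Zhang \cite{RXZ} and Jin et al.\ \cite{JKRWZ}. Tan--Wang \cite{TW} handled transversal fields in the 3D strip by the two-tier energy method of Guo--Tice \cite{GT}.

\vskip .1in
For magneto-micropolar fluids in a strip, Lin--Xiang \cite{LX} studied the 2D problem with slip walls, and Feng--Hong--Zhu \cite{FHZ} the 3D compressible problem. The two works closest to ours deal with \eqref{euler} itself. Feng--Hong--Wu--Zhao \cite{FHWZ} take $\bar b=e_3$. They obtain global solutions when the displacement, velocity and angular velocity are small in $H^{4N+1}\times H^{4N}\times H^{4N}$ with $N\ge4$, and show that the $H^{2N+4}$ norms decay like $t^{-(N-2)}$. Youyi Zhao \cite{Z} allows any $\bar b$ with $\bar b_3\ne0$ and data small in $H^6\times H^5\times H^5$. Both papers impose higher-order compatibility conditions, and both rely on the Poincar\'e inequality along the field, which is lost when $\bar b_3=0$.

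\subsection{Reformulation}
We use Lagrangian coordinates as in \cite{TW,FHWZ,Z}. Let $x+\eta(t,x)$ be the flow of $\tilde u$, started from a volume-preserving map $x+\eta_0$ that fixes $\partial\Omega$. Let $(u,b,w,p)$ be the compositions of $(\tilde u,\tilde b,\tilde w,\tilde p)$ with the flow. Put
\[
(\nabla\eta)_{ij}=\partial_j\eta_i,\qquad \cA=\cof(I+\nabla\eta),\qquad (\nabla_\cA)_i=\cA_{ij}\partial_j,
\]
and define $\Delta_\cA$ and $\curl_\cA$ by replacing $\nabla$ with $\nabla_\cA$. The matrix $\cA$ is a polynomial in $\nabla\eta$. It equals $(I+\nabla\eta)^{-\top}$ when the flow preserves volume.

\subsection{Reduction}
Write $\db=\bar b\cdot\nabla$. As in those papers, we take $b|_{t=0}=\bar b+\db\eta_0$; the choice $\eta_0=0$ corresponds to $\tilde b_0=\bar b$. The induction equation then gives $b=\bar b+\db\eta$, and \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{aligned}
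\partial_t\eta&=u,\qquad \det(I+\nabla\eta)=1,\\
\partial_tu-\nu\Delta_\cA u+\nabla_\cA p&=\db^2\eta+\kappa\curl_\cA w,\\
\partial_tw+\gamma w&=\kappa\curl_\cA u,\\
\eta|_{\partial\Omega}=0,\qquad(\eta,u,w)|_{t=0}&=(\eta_0,u_0,w_0).
\end{aligned}
\end{equation}
With $e_\gamma(t)=e^{-\gamma t}$ and $*$ the convolution on $(0,t)$, we have
\begin{equation}\label{w}
w=e_\gamma w_0+\kappa\, e_\gamma*\curl_\cA u .
\end{equation}
So $\eta$ is the only unknown. The linear part of its equation is
\begin{equation}\label{T}
\cT\eta=\partial_t^2\eta-\nu\Delta\partial_t\eta-\kappa^2\curl\curl(e_\gamma*\partial_t\eta)-\db^2\eta .
\end{equation}

The main difficulty can be seen on a plane wave with a large wave vector $k$. Its displacement relaxes at the rate $(\bar b\cdot k)^2/(\nu_0|k|^2)$, which may be arbitrarily small. Without a loss of derivatives one can therefore expect only $\eta\sim1$, $\db\eta\sim t^{-1/2}$ and $u\sim t^{-1}$. The last rate just fails to be integrable, and at critical regularity there is no derivative to spare.

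\vskip .1in
Section 2 states the results and explains the method. Section 3 sets up the function spaces and a corrector for the divergence. Sections 4 and 5 estimate the linearized problem and the nonlinear terms. Section 6 combines them, and Section 7 proves optimality.

\section{Results and Ideas}

We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$ and $\jb t=1+t$. The space $L^2_\sigma$ consists of the divergence-free fields in $L^2(\Omega)$ with zero normal trace. Implicit constants may depend on $\nu,\kappa,\gamma,\bar b$ and on the regularity index under discussion. Set
\[
\delta=1\ \text{ if }\bar b_3\neq0,\qquad \delta=0\ \text{ if }\bar b_3=0 .
\]
Let $(\Delta_j)_{j\ge0}$ be a smooth, radial, inhomogeneous Littlewood--Paley decomposition in the horizontal variables $x_h=(x_1,x_2)$. Define
\[
\|f\|_{X^m}=\sum_{j\ge0}2^{j/2}\|\Delta_jf\|_m,\qquad
\cI=\|\eta_0\|_{X^2}+\sum_{j\ge0}2^{j/4}\|\Delta_ju_0\|_{1/4}+\|w_0\|_{X^1}.
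\]
The quantity $\cI$ is critical for the scaling $(\eta,u,w)\mapsto(K^{-1}\eta,Ku,w)(K^2t,Kx)$ of the principal part of \eqref{lag}. Extend the data to $\R^3$ and note that an isotropic dyadic block of frequency $2^k$ meets only the $\Delta_j$ with $j\le k+2$. This gives
\begin{equation}\label{besov}
\cI\ls\|\eta_0\|_{B^{5/2}_{2,1}}+\|u_0\|_{B^{1/2}_{2,1}}+\|w_0\|_{B^{3/2}_{2,1}}
\ls \cI_s:=\|\eta_0\|_s+\|u_0\|_{s-2}+\|w_0\|_{s-1},\quad s>\tfrac52 .
\end{equation}
We call the data \emph{admissible} if they satisfy the constraints of \eqref{lag}, namely
\[
\eta_0|_{\partial\Omega}=0,\qquad\det(I+\nabla\eta_0)=1,\qquad\cA_0^\top u_0\in L^2_\sigma,\quad\text{where }\cA_0=\cof(I+\nabla\eta_0).
\]
No other compatibility condition is imposed. In particular, the tangential part of $u_0$ need not vanish on the walls.

\begin{theorem}\label{thm1}
Let $\bar b\in\R^3\setminus\{0\}$. There is $\varepsilon_0>0$ such that, for all admissible data with $\cI\le\varepsilon_0$, problem \eqref{lag} has a unique global strong solution $(\eta,u,w)\in C([0,\infty);X^2\times X^0\times X^1)$. For all $t\ge0$,
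\begin{gather*}
\|\eta\|_{X^2}+\jb t^{\frac12}\|b-\bar b\|_{X^1}
+\jb t\Big(\|u\|_{X^0}+\|w\|_{X^1}+\int_t^{t+1}\big(\|u\|_{X^2}+\|\partial_tu\|_{X^0}\big)d\tau\Big)\ls\cI,\\
\jb t^{\frac18}\|\nabla\eta\|_{L^\infty}+\jb t^{\frac58}\|b-\bar b\|_{L^\infty}+\int_0^\infty\|\nabla u\|_{L^\infty}\,d\tau\ls\cI .
\end{gather*}
\end{theorem}

Uniqueness holds among solutions that belong, on bounded time intervals, to the space $\X$ of Section \ref{spaces}. This class contains every solution with $(u,\partial_tu)\in L^2_{\rm loc}([0,\infty);H^3\times H^1)$, and hence those of \cite{FHWZ,Z}. Since $\nabla\eta$ is continuous and small, $x+\eta$ is a $C^1$ diffeomorphism of $\overline\Omega$, and we recover a solution of \eqref{euler}.

\begin{theorem}\label{thm2}
For every $s>5/2$ there is $\varepsilon_s\in(0,\varepsilon_0]$ with the following property. If the data are admissible, $\cI\le\varepsilon_s$ and $\cI_s<\infty$, then for all $t\ge0$,
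\[
\|\eta\|_2+\jb t^{\frac12}\|b-\bar b\|_1+\jb t\Big(\|u\|_0+\|w\|_1+\Big\|\int_t^{t+1}u\,d\tau\Big\|_2\Big)\ls(1+\delta t)^{-\frac{s-2}2}\,\cI_s .
\]
\end{theorem}

The norm $\cI_s$ may be large. The next theorem shows that the regularity in Theorem \ref{thm1} and the rates in Theorem \ref{thm2} are sharp.

\begin{theorem}\label{thm3}
Let $\bar b\ne0$ and $\eta_0=w_0=0$.
\begin{enumerate}
\item[(i)] There are $c>0$ and divergence-free $u_0^N\in C_c^\infty(\Omega)$ with $\|u_0^N\|_{1/2}\to0$ whose solutions are global and satisfy $\sup_t\|b^N(t)-\bar b\|_{L^\infty}\ge c$.
\item[(ii)] Let $s>5/2$. There is $c>0$ such that for every large $t$ one can find a smooth nonzero $u_0\in L^2_\sigma\cap H^1_0$, arbitrarily small in $H^{s-2}$, for which each of
\[
\|\eta(t)\|_2,\qquad t^{\frac12}\|b(t)-\bar b\|_1,\qquad t\Big\|\int_t^{t+1}u\,d\tau\Big\|_2,\qquad t\|w(t)\|_1\ \ (\text{if }\kappa\ne0)
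\]
is at least $c(1+\delta t)^{-(s-2)/2}\|u_0\|_{s-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the data of \cite{FHWZ} we may take $s=4N+1$. Then
\[
\|\eta\|_2\ls t^{-2N+\frac12},\qquad\|b-\bar b\|_1\ls t^{-2N},\qquad\|u\|_0+\|w\|_1\ls t^{-2N-\frac12}.
\]
The rate in \cite{FHWZ} is $t^{-(N-2)}$, in the stronger norm $H^{2N+4}$. Interpolating our first bound with their uniform $H^{4N+1}$ bound improves their estimate $\|\eta\|_{2N+4}^2\ls t^{4-2N}$ to $t^{3-2N}$. By Theorem \ref{thm3}(ii), no Sobolev class has a uniform exponential rate. For a field parallel to the walls, extra Sobolev regularity does not improve the rates at all.
\end{remark}

\begin{remark}
The value of $\tilde b_3$ on the walls is conserved, so convergence to $\bar b$ requires some restriction on $\tilde b_0$. Ours is that of \cite{TW,Z}. We do not propagate more than two vertical derivatives of $\eta$, so the high-order bounds of \cite{FHWZ,Z} for smooth compatible data complement our results. We do not claim that the $L^\infty$ rates are optimal, or that the constants are uniform in $\bar b$.
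\end{remark}

The proof is a single contraction argument. Lagrangian coordinates were combined with anisotropic Littlewood--Paley theory and an $L^1_t$ Lipschitz bound in \cite{LXZ,XZ,AZ}. Contractions in critical spaces in these coordinates go back to Danchin--Mucha \cite{DM}, and resolvent estimates were used for 2D MHD in \cite{JKRWZ}. Three further points make the method work here.

First, after a Laplace transform in time, the angular velocity only replaces $\nu$ by
\[
\nu_\lambda=\nu-\frac{\kappa^2}{\lambda+\gamma},\qquad \re\nu_\lambda\ge\nu_0\quad\text{for }\re\lambda\ge0 .
\]
No div-curl analysis of $w$ is needed.

Second, the slowly decaying modes vary slowly along $\bar b$. They are therefore smaller as pointwise multipliers than their $X^1$ norm suggests. This gains a factor $t^{-1/8}$ in products at no cost in regularity.

Third, for a transversal field the bounds on the pressure and on $\db^2\eta$ decay more slowly than $t^{-1}$. A Rellich identity gives the rate $t^{-3/4}$ (Lemma \ref{rellich}). The slow part is harmonic, so at high frequencies it is concentrated near the walls, where $\nabla\eta$ is as small as $\db\eta$ (Lemma \ref{blocks}).

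\section{Preliminaries}

After a rotation about the vertical axis, $\bar b=(\bar b_1,0,\bar b_3)$. We write $f_j=\Delta_jf$, and $\xi$ for the horizontal frequency. A function is \emph{in the band $j$} if its horizontal spectrum lies in $\{|\xi|\le2\}$ for $j=0$, or in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. We then put $K=2^j$, so that $\|\nabla_hf\|_0\ls K\|f\|_0\ls\|f\|_1$. Constants never depend on $j$.

\subsection{Anisotropic Estimates}
Define
\[
|f|_*=\sup_{x_1,x_3}\|f(x_1,\cdot,x_3)\|_{L^2(\R)} .
\]
In the band $j$, Bernstein's inequality gives $\|f\|_{L^\infty}\ls K^{1/2}|f|_*$. We will use the trace inequalities
\begin{equation}\label{trace}
\sup_{x_3}\|f\|_{L^2_h}^2\ls\|f\|_0\|f\|_1,\qquad
\delta\sup_{x_3}\|f\|_{L^2_h}^2\ls\|f\|_0\big(\|f\|_0+\|\db f\|_0\big),
\end{equation}
where $L^2_h=L^2(dx_h)$. Suppose $\delta=1$ and $\eta\in H^2\cap H^1_0$. Integration along $\bar b$ and the identity $\bar b_3\partial_3=\db-\bar b_1\partial_1$ give
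\begin{equation}\label{poinc}
\begin{gathered}
\|\eta\|_0\ls\|\db\eta\|_0\ls\|\db^2\eta\|_0,\qquad \|\nabla\eta\|_0\ls\|\db\eta\|_1,\qquad|\eta|_*\ls|\db\eta|_*,\\
\|\nabla^2\eta\|_0\ls\|\nabla\nabla_h\eta\|_0+\|\db^2\eta\|_0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{interp}
Let $f\in H^1$ and $\eta\in H^2\cap H^1_0$ be in the band $j$. Then $|f|_*\ls\|f\|_1$ and
\begin{gather}
\|\db\eta\|_1^2\ls\|\eta\|_2\|\db^2\eta\|_0,\label{i1}\\
|\nabla\eta|_*\ls\|\eta\|_2^{3/4}\|\db\eta\|_1^{1/4},\qquad
|\db\eta|_*\ls\|\db\eta\|_1^{1-\theta}\|\db^2\eta\|_0^{\theta},\quad\theta=\frac{1+\delta}4 .\label{i2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\db\eta\|_0^2=-\jb{\eta,\db^2\eta}$ and $\|\nabla_h\db\eta\|_0^2=\jb{\Delta_h\eta,\db^2\eta}$. If $\delta=0$, the second identity also holds with $\nabla$ and $\Delta$. If $\delta=1$, we use $\bar b_3\partial_3\db\eta=\db^2\eta-\bar b_1\partial_1\db\eta$. This proves \eqref{i1}.

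Bernstein's inequality in $x_1$ gives $|f|_*^2\ls K\sup_{x_3}\|f\|^2_{L^2_h}$. By \eqref{trace}, we get $|f|_*\ls\|f\|_1$, and for $\delta=1$ also
\[
|f|_*^2\ls\|f\|_1\big(\|f\|_0+\|\db f\|_0\big).
\]
For $\delta=0$ we have $\db=\bar b_1\partial_1$ with $\bar b_1\neq0$, and
\[
|f|_*^4\ls\sup_{x_3}\|f\|_{L^2_h}^2\|\partial_1f\|_{L^2_h}^2\ls K^{-1}\|f\|_1^2\cdot K\|\partial_1f\|_0\|f\|_1\ls\|f\|_1^3\|\db f\|_0 .
\]
Taking $f=\nabla\eta$ and $f=\db\eta$, and using \eqref{poinc} when $\delta=1$, gives \eqref{i2}.
\end{proof}

If $\delta=1$, let $\cH$ be the orthogonal projection of $L^2(\Omega)$ onto the harmonic functions, acting componentwise. If $\delta=0$, let $\cH=0$. In both cases $\cH$ commutes with $\Delta_j$.

\begin{lemma}\label{blocks}
For all $l,j,k\ge0$ and $\eta\in H^2\cap H_0^1$,
\begin{align}
\|\Delta_l(f_jg_k)\|_0&\ls2^{\min(l,j,k)/2}|f_j|_*\|g_k\|_0,\label{b1}\\
\|\Delta_l(\nabla\eta_j\,\cH g_k)\|_0&\ls2^{\min(l,j,k)/2}\|\db\eta_j\|_1\|g_k\|_0.\label{b2}
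\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{b1} follows from H\"older's inequality and Bernstein's inequality in $x_2$, applied to whichever of the three functions has the lowest frequency.

For \eqref{b2}, let $\delta=1$, $h=\cH g_k$ and $d=\min(x_3,1-x_3)$. The entries of $\nabla\eta_j$ are combinations of those of $\nabla_h\eta_j$ and $\db\eta_j$. The first vanishes on the walls, and we integrate it along $\bar b$. To the second we apply \eqref{trace}. This gives
\[
\|\nabla\eta_j(\cdot,x_3)\|_{L^2_h}\ls\big(d^{1/2}+2^{-j/2}\big)\|\db\eta_j\|_1 .
\]
The horizontal Fourier transform of $h$ has the form $\alpha_0e^{-|\xi|x_3}+\alpha_1e^{-|\xi|(1-x_3)}$. For $|\xi|\ge1$ its squared $L^2(0,1)$ norm is comparable to $(|\alpha_0|^2+|\alpha_1|^2)/|\xi|$. Hence $\|d^{1/2}h\|_0\ls2^{-k/2}\|h\|_0$, a bound which is trivial for $k=0$. By Bernstein's inequality in $x_h$, the left side of \eqref{b2} is at most
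\[
C2^{\min(l,j,k)}\big(2^{-k/2}+2^{-j/2}\big)\|\db\eta_j\|_1\|h\|_0 .\qedhere
\]
\end{proof}

\subsection{Function Spaces}\label{spaces}
Maximal regularity fails in $L^1_tL^2$, so we use a slightly stronger norm in time. For integers $j,n\ge0$, split $[n,n+1)$ into intervals $I$ of length $4^{-j}$. For a scalar function $\phi(t)$, put
\[
[\phi]_{j,n}=\sum_I|I|^{1/10}\|\phi\|_{L^{10/9}(I)} .
\]
H\"older's inequality gives
\begin{equation}\label{amal}
\|\phi\|_{L^1(n,n+1)}\le[\phi]_{j,n}\le\|\phi\|_{L^{10/9}(n,n+1)},\qquad[\phi]_{l,n}\le2^{(j-l)_+/5}[\phi]_{j,n}.
\end{equation}
Let $B$ be one of the norms $L^2$, $H^1$, $H^2$, $*$, and let $a\ge0$. Given weights $\mu_j(t)$, we define the spaces $\cC_a(B)$ and $\cL_a(B)$ through the sequences
\[
\Big(\sup_{t\ge0}\jb t^a\mu_j(t)\|f_j(t)\|_B\Big)_{j\ge0}\qquad\text{and}\qquad
\Big(\sup_{n\ge0}\jb n^a\mu_j(n)\big[\|f_j\|_B\big]_{j,n}\Big)_{j\ge0},
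\]
respectively. As in \cite{CL}, the time norm is taken before the sum over $j$. Each space carries two norms:
\begin{itemize}
\item the \emph{critical norm} $\|\cdot\|$ is the $\ell^1$ norm of the sequence, with $\mu_j=2^{j/2}$;
\item the \emph{weighted norm} $\|\cdot\|_{(s)}$ is its $\ell^2$ norm, with $\mu_j(t)=(4^j+\delta t)^{(s-2)/2}$ and $s>5/2$.
\end{itemize}
Note that $\cC_a(B)\subset\cL_a(B)$. We call a multilinear map $Q$ \emph{tame} if
\[
\|Q(f^1,\dots,f^m)\|\ls\prod_i\|f^i\|,\qquad
\|Q(f^1,\dots,f^m)\|_{(s)}\ls\sum_i\|f^i\|_{(s)}\prod_{i'\ne i}\|f^{i'}\| .
\]
Compositions of tame maps are tame. A linear map that commutes with $\Delta_j$ is tame if it is bounded in each band, uniformly in $j$ and for both choices of weights.

For $\tau\le t$ we have $\mu_j(t)\le\mu_j(\tau)(1+\delta4^{-j}(t-\tau))^{(s-2)/2}$. Splitting the integral at $t/2$, we find for $0\le a\le9/8$ and $c>0$ that
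\begin{equation}\label{conv}
\mu_j(t)\int_0^t\jb{t-\tau}^{-a}e^{-c\delta4^{-j}(t-\tau)}|\phi(\tau)|\,d\tau\ls\jb t^{-a}\sup_n\jb n^{9/8}\mu_j(n)[\phi]_{j,n}.
\end{equation}
In the same way, convolution with $e^{-ct}$ is tame from $\cL_a(B)$ to $\cC_a(B)$.

The forcing space is $\F=\cL_{9/8}(L^2)$. The solution space $\X$ consists of the fields $\eta$ vanishing on $\partial\Omega$ such that, with $u=\partial_t\eta$,
\begin{equation}\label{X}
\begin{gathered}
\eta\in\cC_0(H^2),\quad\db\eta\in\cC_{1/2}(H^1),\quad\db^2\eta\in\cC_{3/4}(L^2),\quad(I-\cH)\db^2\eta\in\cC_1(L^2),\\
u\in\cC_1(L^2)\cap\cL_1(H^2),\qquad\partial_tu\in\cL_1(L^2),\qquad\nabla u\in\cL_{9/8}(*).
\end{gathered}
\end{equation}
Its norms are the sums of the corresponding norms. It is complete for the critical norm. By \eqref{i2}, for either value of $\delta$, the following maps are tame on $\X$:
\begin{equation}\label{star}
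\eta\mapsto\nabla\eta\in\cC_{1/8}(*),\qquad\eta\mapsto\db\eta\in\cC_{5/8}(*).
\end{equation}

\begin{lemma}\label{prod}
Multiplication is tame from $\cC_a(*)\times\cC_{a'}(L^2)$ to $\cC_{a+a'}(L^2)$. It is tame into $\cL_{a+a'}(L^2)$ if one of the two factors has $\cL$ in place of $\cC$. Moreover, $(\eta,\eta')\mapsto\nabla\eta\,\db^2\eta'$ is tame from $\X\times\X$ to $\cC_{9/8}(L^2)$.
\end{lemma}

\begin{proof}
Let $m=\max(j,k)$ and $m'=\min(j,k)$. The term $\Delta_l(f_jg_k)$ vanishes unless $l\le m+3$. If $m'\le m-3$, it also vanishes unless $l\ge m-3$. So \eqref{b1} gives
\[
\mu_l(t)\|\Delta_l(f_jg_k)\|_0\ls2^{-|l-m|/2}\,2^{m'/2}\mu_m(t)\,|f_j|_*\|g_k\|_0 .
\]
Attach $2^{m'/2}$ to the factor of lower frequency and $\mu_m$ to the other, and take the time norms. By \eqref{amal}, passing from $[\cdot]_{j,n}$ or $[\cdot]_{k,n}$ to $[\cdot]_{l,n}$ costs at most $2^{|l-m|/5}$. The remaining kernel $2^{-3|l-m|/10}$ is summable. Young's inequality in $\ell^1$ or $\ell^2$ proves the first two assertions.

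For the last one, write $\db^2\eta'=(I-\cH)\db^2\eta'+\cH\db^2\eta'$. By \eqref{star}, the first part gives a product in $\cC_{1/8+1}(L^2)$. For the second part we repeat the argument with \eqref{b2}, and obtain a product in $\cC_{1/2+3/4}(L^2)$.
\end{proof}

\subsection{A Corrector for the Divergence}
In this subsection, fields on $\Omega$ are extended by zero to $\R^3$. Fix a smooth function $\chi$, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$.

\begin{lemma}\label{bog}
There is a bounded linear operator $\cB$ on $L^2(\Omega)^3$, commuting with $\Delta_j$, such that $\cB\Psi$ depends only on $\dv\Psi\in\mathcal D'(\R^3)$. In particular, $\cB=0$ on $L^2_\sigma$. If $\Psi\in H^1_0$ and $g=\dv\Psi\in H^1(\Omega)$, then
\[
\cB\Psi\in H^2\cap H^1_0,\qquad\dv\cB\Psi=g,\qquad\|\cB\Psi\|_2\ls\|\Psi\|_0+\|g\|_1 .
\]
If in addition $\db^2g=\dv\Theta$ in $\mathcal D'(\R^3)$ for some $\Theta\in L^2(\Omega)$, then
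\begin{equation}\label{B3}
\|\db^2\cB\Psi\|_0\ls\|\Theta\|_0+\delta\|\Psi\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nabla\phi=\nabla\Delta^{-1}\dv\Psi$ in $\R^3$, and put $k=|\xi|$. For $x_3<0$ we have $\hat\phi=c_\Psi(\xi)e^{kx_3}$, where
\[
c_\Psi=-\frac1{2k}\int_0^1e^{-ky}\big(i\xi\cdot\hat\Psi_h+k\hat\Psi_3\big)dy,\qquad|c_\Psi|\ls\jb k^{-1/2}\|\hat\Psi(\xi,\cdot)\|_{L^2(0,1)}.
\]
Let $\vartheta(x_3)=e^{kx_3}\chi(\jb kx_3)$, and define $E_0$ on $\Omega$ by $\hat E_0=c_\Psi\,(i\xi k^{-1}\vartheta',\,k\vartheta)$. This field is divergence-free and vanishes near $x_3=1$. At $x_3=0$ it equals the trace of $\nabla\phi$ from below. Also
\[
\|E_0\|_m\ls\|\jb k^{m+1/2}c_\Psi\|_{L^2_\xi},\qquad m=0,1,2.
\]
Define $E_1$ in the same way at the upper wall, and set $\cB\Psi=\nabla\phi|_\Omega-E_0-E_1$. The $L^2$ bound follows.

If $\Psi\in H_0^1$, then $\nabla\phi\in H^1(\R^3)$, so $\cB\Psi$ vanishes on the walls. The bound on $\|\nabla\phi\|_2$ follows from $\|\nabla^2\phi\|_{L^2(\R^3)}=\|g\|_0$, its horizontal derivatives, and $\partial_3^3\phi=\partial_3g-\Delta_h\partial_3\phi$ in $\Omega$. Since $c_\Psi=-(2k)^{-1}\int_0^1e^{-ky}\hat g\,dy$, we also have $k^{5/2}|c_\Psi|\ls k\|\hat g\|_{L^2(0,1)}$. This proves the $H^2$ bound.

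Finally, $\db^2\nabla\phi=\nabla\Delta^{-1}\dv\Theta$, and therefore $c_\Theta=(i\bar b_1\xi_1+\bar b_3k)^2c_\Psi$. If $\delta=0$, then $\db^2\cB\Psi=\cB\Theta$. If $\delta=1$, then $k^2|c_\Psi|\ls|c_\Theta|$. Using this for $k\ge1$ and the first bound on $c_\Psi$ for $k\le1$, we get $\|E_0\|_2\ls\|\Theta\|_0+\|\Psi\|_0$. The same holds for $E_1$, and \eqref{B3} follows.
\end{proof}

\section{Estimates on the Linearized Problem}

Let $P$ be the orthogonal projection onto $L^2_\sigma$. On $D(A)=H^2\cap H^1_0\cap L^2_\sigma$, put $A=-P\Delta$ and $L=-P\db^2$. We use two known facts. First, the Stokes operator $A$ is positive and self-adjoint, and $\|v\|_2\ls\|Av\|_0$ \cite{AbS}. Second, as for any positive self-adjoint operator, $f\mapsto Ae^{-\nu tA}*f$ is bounded on $L^q(\R_+;L^2_\sigma)$ for $1<q<\infty$ \cite{dS}. In the band $j$, the inequalities of Poincar\'e and Bernstein give $A\ge cK^2$.

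For divergence-free $v$, the equation $P\cT v=f$ with zero initial data reads
\begin{equation}\label{lin}
\partial_t^2v+\nu A\partial_tv-\kappa^2e_\gamma*A\partial_tv+Lv=f,\qquad v(0)=\partial_tv(0)=0 .
\end{equation}
Its Laplace transform is $M(\lambda)\hat v=\hat f$, where
\[
M(\lambda)=\lambda^2+\lambda\nu_\lambda A+L .
\]
If $\delta=0$, then $\db^2v=-Lv$. If $\delta=1$, then $\db^2v=-Lv+\nabla q$ with $q$ harmonic. In both cases,
\begin{equation}\label{HL}
\|(I-\cH)\db^2v\|_0\le\|Lv\|_0 .
\end{equation}

\subsection{Resolvent Estimates}

\begin{lemma}\label{rellich}
Let $\delta=1$, and let $v\in D(A)$ be in the band $j$. Then $\|\db v\|_0\ls\|Lv\|_0$ and
\[
\|\db^2v\|_0^2\ls\|Lv\|_0^2+K\|\db v\|_0\|Lv\|_0 .
\]
\end{lemma}

\begin{proof}
Put $\psi=\db v$. The first claim follows from $\|\psi\|_0^2=\jb{Lv,v}$ and \eqref{poinc}. We have $\dv\psi=0$. On $\partial\Omega$ we have $\psi_3=\bar b_3\partial_3v_3=0$, and therefore $\db\psi_3=-\bar b_3\dv_h\psi_h$ there. Write $\db\psi=-Lv+\nabla q$. The integrations by parts below may be done at each frequency $\xi\ne0$.

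Since $\db\psi$ is divergence-free,
\[
\|\nabla q\|_0^2=\jb{\db\psi,\nabla q}=\bar b_3\int_{\partial\Omega}n_3\,\psi_h\cdot\nabla_h\bar q .
\]
By \eqref{trace}, $\|\nabla_hq\|^2_{L^2(\partial\Omega)}\ls K\|\nabla q\|_0^2$. Hence
\begin{equation}\label{r1}
\|\nabla q\|_0^2\ls K\|\psi\|_{L^2(\partial\Omega)}^2 .
\end{equation}
The Rellich multiplier $(x_3-\frac12)\psi$ gives
\[
\tfrac14\bar b_3\|\psi\|_{L^2(\partial\Omega)}^2=\tfrac12\bar b_3\|\psi\|_0^2+\re\jb{-Lv+\nabla q,(x_3-\tfrac12)\psi}.
\]
Since $\psi_3=0$ on the walls, the pressure term is
\[
\jb{\nabla q,(x_3-\tfrac12)\psi}=-\jb{q,\psi_3}=\jb{\db q,v_3}.
\]
It is at most $CK^{-1}\|\nabla q\|_0\|\psi\|_0$: use the middle expression if $j\ge1$, and the last one with \eqref{poinc} if $j=0$. With \eqref{r1} we obtain
\[
\|\nabla q\|_0^2\ls K\|\psi\|_0\|Lv\|_0+\|\nabla q\|_0\|\psi\|_0,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{res}
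There are $\theta_0,c_0>0$ with the following property. Let $\omega_j=c_0\delta4^{-j}$. In the band $j$, the inverse $R(\lambda)=M(\lambda)^{-1}$ exists and is holomorphic for $|\arg(\lambda+\omega_j)|<\frac\pi2+\theta_0$. With $\varrho=|\lambda+\omega_j|$, the field $v=R(\lambda)f$ satisfies
\begin{equation}\label{resest}
\varrho^2\|v\|_0+\varrho\|v\|_2+\varrho^{1/2}\|\db v\|_1+\varrho^{1/4}\|\db^2v\|_0+\|Lv\|_0\ls\|f\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1--4 we prove \eqref{resest} for $\re\lambda\ge0$, $\lambda\neq0$, with $\varrho=|\lambda|+\delta K^{-2}$.

\vskip .05in
{\bf Step 1.} Write
\begin{equation}\label{split}
M(\lambda)=\lambda(\lambda+\nu A)+N(\lambda),\qquad N(\lambda)=L-\frac{\kappa^2\lambda}{\lambda+\gamma}A .
\end{equation}
The operators $N(\lambda):D(A)\to L^2_\sigma$ are uniformly bounded. For $|\lambda|\ge\lambda_*$, with $\lambda_*$ large, a Neumann series gives invertibility and $|\lambda|^2\|v\|_0+|\lambda|\|v\|_2\ls\|f\|_0$. This implies \eqref{resest}. For $0<|\lambda|\le\lambda_*$ it suffices to prove \eqref{resest} as an a priori estimate; invertibility then follows by the method of continuity.

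\vskip .05in
{\bf Step 2.} Let $0<|\lambda|\le\lambda_*$. Testing $M(\lambda)v=f$ with $v$ gives
\[
\lambda\|v\|_0^2+\nu_\lambda\|\nabla v\|_0^2+\lambda^{-1}\|\db v\|_0^2=\lambda^{-1}\jb{f,v}.
\]
The real part yields $\nu_0|\lambda|\|\nabla v\|_0^2\le\|f\|_0\|v\|_0$. The identity itself then yields $\|\db v\|_0^2\ls\|f\|_0\|v\|_0$. Since $K\|v\|_0\ls\|\nabla v\|_0$, we get
\begin{equation}\label{en}
|\lambda|K\|\nabla v\|_0+|\lambda|^{1/2}K\|\db v\|_0+|\lambda|^2\|v\|_0\ls\|f\|_0 .
\end{equation}

\vskip .05in
{\bf Step 3.} Let $\delta=0$. Then $\jb{Lv,Av}=\|\nabla\db v\|_0^2$. Testing with $Av$, dividing by $\lambda$ and taking real parts gives $|\lambda|\|Av\|_0\ls\|f\|_0$. The equation now gives $\|\db^2v\|_0=\|Lv\|_0\ls\|f\|_0$, and \eqref{i1} completes \eqref{resest}.

\vskip .05in
{\bf Step 4.} Let $\delta=1$. By \eqref{poinc} and Step 2, $\|v\|_0\ls\|\db v\|_0\ls\|f\|_0$. Hence also $\|\nabla v\|_0\ls K\|f\|_0$, and \eqref{en} improves to
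\[
\varrho K\|\nabla v\|_0+\varrho^{1/2}K\|\db v\|_0\ls\|f\|_0 .
\]
Write $\Delta=\bar b_3^{-2}\db^2+\mathcal D$. Every term of the second-order operator $\mathcal D$ contains a horizontal derivative. The equation becomes
\[
(1+\bar b_3^{-2}\lambda\nu_\lambda)Lv=f-\lambda^2v+\lambda\nu_\lambda P\mathcal Dv .
\]
By \eqref{en}, the right side has norm at most $C\|f\|_0$. Moreover,
\[
|\bar b_3^2+\lambda\nu_\lambda|\ge\max\big(\nu_0|\lambda|,\ \bar b_3^2-C|\lambda|\big)\gtrsim1 .
\]
Thus $\|Lv\|_0\ls\|f\|_0$, and Lemma \ref{rellich} gives $\|\db^2v\|_0^2\ls\varrho^{-1/2}\|f\|_0^2$. The remaining bounds follow from
\[
\|\db v\|_1\ls K\|\db v\|_0+\|\db^2v\|_0,\qquad\|v\|_2\ls K\|\nabla v\|_0+\|\db^2v\|_0 .
\]

\vskip .05in
{\bf Step 5.} Let $\re\lambda\ge0$, $\lambda\ne0$ and $|\lambda'-\lambda|\le\epsilon\varrho$, with $\epsilon$ small. The derivative of $\lambda\nu_\lambda$ is bounded on this disc, so
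\[
\|(M(\lambda')-M(\lambda))R(\lambda)f\|_0\ls\epsilon\big(\varrho^2\|R(\lambda)f\|_0+\varrho\|R(\lambda)f\|_2\big)\ls\epsilon\|f\|_0 .
\]
Hence $R(\lambda')$ equals $R(\lambda)$ composed with a uniformly bounded operator on $L^2_\sigma$, and it satisfies the same bounds. If $\theta_0$ and $c_0$ are small, these discs cover the stated sector, and $|\lambda'+\omega_j|\ls\varrho$ on each of them.
\end{proof}

\subsection{Decay Estimates}
Let $S(t)$ be the inverse Laplace transform of $R(\lambda)$, and put $U(t)=S'(t)-e^{-\nu tA}$.

\begin{lemma}\label{kernel}
For $f\in L^2_\sigma$ in the band $j$ and $t>0$,
\begin{align*}
\|S(t)f\|_2+\jb t^{\frac12}\|\db S(t)f\|_1+\jb t^{\frac34}\|\db^2S(t)f\|_0+\jb t\|LS(t)f\|_0&\ls e^{-c\delta4^{-j}t}\|f\|_0,\\
\jb t\|U(t)f\|_2+\jb t^{\frac98}|\nabla U(t)f|_*&\ls e^{-c\delta4^{-j}t}\|f\|_0 .
\end{align*}
\end{lemma}

\begin{proof}
We have $S(t)=\frac1{2\pi i}\int e^{\lambda t}R(\lambda)\,d\lambda$, where $\lambda+\omega_j$ runs over the rays of argument $\pm\frac12(\pi+\theta_0)$, joined by an arc of radius $1/t$. A bound $\varrho^{-\alpha}$ for $R$ gives the bound $t^{\alpha-1}e^{-\omega_jt}$ for $S$, and $t^{\alpha-2}e^{-\omega_jt/2}$ for $S'$. For $t\le1$ we use the $H^2$ bound on $S$ in all four terms. This proves the first line.

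For $t\ge1$, the same rule and \eqref{i2} give
\[
\|S'(t)f\|_2\ls t^{-1}e^{-\omega_jt/2}\|f\|_0,\qquad
|\nabla S'(t)f|_*\ls(t^{-1})^{\frac34}(t^{-\frac32})^{\frac14}e^{-\omega_jt/2}\|f\|_0,
\]
while $\|e^{-\nu tA}f\|_2\ls e^{-ct}\|f\|_0$. For $t\le1$ we use \eqref{split}. The Laplace transform of $U$ is
\[
\lambda R(\lambda)-(\lambda+\nu A)^{-1}=-(\lambda+\nu A)^{-1}N(\lambda)R(\lambda).
\]
It is $O(|\lambda|^{-1})$ from $L^2_\sigma$ to $H^2$ on $|\arg\lambda|<\frac\pi2+\theta_0$. So $U(t)$ is bounded between these spaces.
\end{proof}

\begin{lemma}\label{linear}
The solution operator $\cS:f\mapsto v$ of \eqref{lin} is tame from $P\F$ to $\X$.
\end{lemma}

\begin{proof}
Work in the band $j$. The last two terms on the left of \eqref{lin} are Volterra operators acting on $A\partial_tv$. Maximal regularity and iteration therefore give a unique solution with $A\partial_tv,\ \partial_t^2v\in L^{10/9}_{\rm loc}L^2$. It grows at most exponentially, so $v=S*f$ by the Laplace transform.

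Lemma \ref{kernel}, \eqref{conv} and \eqref{HL} give the first line of \eqref{X}, and also $Lv\in\cC_1(L^2)$. Next, write
\[
\partial_tv=U*f+z,\qquad z=e^{-\nu tA}*f .
\]
The same estimates give $U*f\in\cC_1(H^2)$ and $\nabla(U*f)\in\cC_{9/8}(*)$. Clearly $z\in\cC_{9/8}(L^2)$. Let $I_i=[i4^{-j},(i+1)4^{-j})$. For $i\ge i'$,
\[
\|Ae^{-\nu tA}*(1_{I_{i'}}f)\|_{L^{10/9}(I_i;L^2)}\ls e^{-c(i-i')}\|f\|_{L^{10/9}(I_{i'};L^2)}.
\]
For $i\le i'+1$ this is maximal regularity. For larger $i$ it follows from $\|Ae^{-\nu tA}\|\ls4^je^{-c4^jt}$, which holds for $t\ge4^{-j}$. Summing over the intervals gives
\[
\big[\|z\|_2\big]_{j,n}\ls\sum_{n'\le n}e^{-c(n-n')}\big[\|f\|_0\big]_{j,n'} .
\]
So $z\in\cL_{9/8}(H^2)$, and hence $\nabla z\in\cL_{9/8}(*)$. Finally, \eqref{lin} gives $\partial_t^2v\in\cL_1(L^2)$.
\end{proof}

\section{Estimates on the Nonlinear Terms}

In this section $\eta\in\X$ is arbitrary, $u=\partial_t\eta$, and $w$ is defined by \eqref{w}. Every expression below is a polynomial in $\eta$ and $w_0$. When we say that it belongs to a space, we mean that it is a finite sum of tame multilinear maps into that space. Here $w_0$ is identified with $e_\gamma w_0\in\cC_{9/8}(H^1)$.

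By \eqref{X}, \eqref{star} and Lemma \ref{prod}, for all choices of components,
\begin{equation}\label{list}
\begin{aligned}
\nabla\eta\,\nabla^2u,\quad\nabla\eta\,\nabla u,\quad\nabla\eta\,\partial_tu,\quad\nabla u\,\nabla^2\eta,\quad\nabla u\;u&\in\F,\\
\nabla\eta\;u,\quad\nabla\eta\,\db^2\eta,\quad\db\eta\,\nabla\db\eta&\in\cC_{9/8}(L^2).
\end{aligned}
\end{equation}
In each product, except $\nabla\eta\,\db^2\eta$, the first factor is measured in $|\cdot|_*$. Further factors $\nabla\eta$ preserve both spaces. Since $\cA-I$ is a polynomial in $\nabla\eta$ without constant term, it follows that
\begin{equation}\label{Au}
(\cA-I)\nabla u\in\cL_{9/8}(H^1),\qquad(\Delta_\cA-\Delta)u\in\F .
\end{equation}

\subsection{The Momentum Equation}
Put
\[
G=\partial_tu-\nu\Delta_\cA u-\db^2\eta-\kappa\curl_\cA w,\qquad\cN(\eta)=\cT\eta-(I+\nabla\eta)^\top G .
\]
If $\det(I+\nabla\eta)=1$, then $(I+\nabla\eta)^\top\nabla_\cA p=\nabla p$. The momentum equation in \eqref{lag} is then equivalent to
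\begin{equation}\label{mom}
P\cT\eta=P\cN(\eta).
\end{equation}

\begin{lemma}\label{N}
We have $w\in\cC_1(H^1)$ and $\cN(\eta)\in\F$. Apart from $\kappa e_\gamma\curl w_0$, every term of $\cN(\eta)$ has degree at least two in $(\eta,w_0)$ and at most one in $w_0$.
\end{lemma}

\begin{proof}
Write $w=\kappa e_\gamma*\curl u+w^\sharp$, where
\begin{equation}\label{wsharp}
w^\sharp=e_\gamma w_0+\kappa e_\gamma*(\curl_\cA-\curl)u .
\end{equation}
By \eqref{Au}, $w^\sharp\in\cC_{9/8}(H^1)$. Hence $w\in\cC_1(H^1)$ and $\nabla\eta\,\nabla w\in\F$. By \eqref{T},
\[
\cN(\eta)=\nu(\Delta_\cA-\Delta)u+\kappa(\curl_\cA-\curl)w+\kappa\curl w^\sharp-(\nabla\eta)^\top G .
\]
These bounds, together with \eqref{list} and \eqref{Au}, cover all four terms.
\end{proof}

\subsection{The Volume Constraint}
Define $g(\eta)$ by $\det(I+\nabla\eta)=1+\dv\eta-g(\eta)$, and put $\cM=\cM(\eta)=I-\cA^\top$. Jacobi's formula and the Piola identity $\partial_j\cA_{ij}=0$ give
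\begin{equation}\label{piola}
\begin{gathered}
g=\dv\Psi,\qquad\Psi=\Psi(\eta)=\int_0^1\cM(\tau\eta)\,\eta\,d\tau\in H^1_0,\\
\partial_tg=\dv(\cM u),\qquad\db g=\dv(\cM\db\eta).
\end{gathered}
\end{equation}

\begin{lemma}\label{vol}
We have $\cB\Psi(\eta)\in\X$ and $\cT\cB\Psi(\eta)\in\F$. All terms have degree at least two in $\eta$.
\end{lemma}

\begin{proof}
Put $\psi=\cB\Psi$. Since $g$ is a sum of quadratic and cubic terms in $\nabla\eta$, Lemma \ref{prod} gives $\Psi\in\cC_0(L^2)$ and $g\in\cC_0(H^1)$. By Lemma \ref{bog}, $\psi\in\cC_0(H^2)$.

The operator $\cB$ depends only on the divergence, so \eqref{piola} gives $\partial_t\psi=\cB(\cM u)$. By \eqref{list} and \eqref{Au},
\[
\cM u\in\cC_{9/8}(L^2),\qquad\partial_t(\cM u)\in\F,\qquad\dv(\cM u)=(I-\cA):\nabla u\in\cL_{9/8}(H^1).
\]
Therefore
\begin{equation}\label{psit}
\partial_t\psi\in\cC_{9/8}(L^2)\cap\cL_{9/8}(H^2),\qquad\partial_t^2\psi\in\F .
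\end{equation}

We turn to $\db^2\psi$. On the walls, $\nabla\eta=\alpha\otimes e_3$ with $\alpha=\partial_3\eta$. There $\det(I+\nabla\eta)=1+\alpha_3$ and $\cA^\top=(1+\alpha_3)I-\alpha\otimes e_3$, so $g=0$ and $\cM\db\eta=\bar b_3\cM\alpha=0$. Thus $g$ and $\cM\db\eta$ both lie in $H^1_0$, and their extensions by zero satisfy
\[
\db^2g=\dv\Theta\ \text{ in }\mathcal D'(\R^3),\qquad\Theta=\cM\db^2\eta+(\db\cM)\db\eta .
\]
By \eqref{list}, $\Theta\in\cC_{9/8}(L^2)$. If $\delta=1$, then \eqref{poinc} and \eqref{star} give $\eta\in\cC_{5/8}(*)$ and $\nabla\eta\in\cC_{1/2}(L^2)$, so that $\Psi\in\cC_{9/8}(L^2)$. In both cases \eqref{B3} yields
\[
\db^2\psi\in\cC_{9/8}(L^2).
\]
By \eqref{i1}, $\db\psi\in\cC_{9/16}(H^1)$. Together with \eqref{psit}, these bounds prove both claims.
\end{proof}

\section{Synthesis and Finalization}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
{\bf Step 1.} We first lift the data. Let $\Delta_D$ be the Dirichlet Laplacian in $\Omega$, and put
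\[
\eta^\flat(t)=\chi(t)\Big(\eta_0+\int_0^te^{\tau\Delta_D}u_0\,d\tau\Big).
\]
The domain of $(-\Delta_D)^{1/8}$ is $H^{1/4}$, with no boundary condition. Hence
\[
\|e^{t\Delta_D}u_{0,j}\|_2\ls t^{-7/8}e^{-c4^jt}\|u_{0,j}\|_{1/4}.
\]
Since $\frac78\cdot\frac{10}9<1$, we have $[t^{-7/8}e^{-c4^jt}]_{j,0}\ls2^{-j/4}$. Also $\|u_{0,j}\|_0\ls2^{-j/4}\|u_{0,j}\|_{1/4}$, and $\cB$ is bounded on $L^2$ and on $H^2\cap H_0^1$. It follows that $\eta^\flat$ and $\cB\eta^\flat$ lie in $\X$, and their images under $\cT$ lie in $\F$. In the band $j$ their norms are controlled by
\[
\mu_j(0)\big(\|\eta_{0,j}\|_2+2^{-j/4}\|u_{0,j}\|_{1/4}\big).
\]
So their critical norms are at most $C\cI$, and their weighted norms at most $C\cI_s$. The same is true of $e_\gamma w_0\in\cC_{9/8}(H^1)$.

\vskip .05in
{\bf Step 2.} For $\eta\in\X$ define
\[
\eta^c=\eta^\flat+\cB\big(\Psi(\eta)-\eta^\flat\big),\qquad\Phi(\eta)=\eta^c+\cS P\big(\cN(\eta)-\cT\eta^c\big).
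\]
By construction,
\begin{equation}\label{Phi}
\dv\Phi(\eta)=g(\eta),\qquad P\cT\Phi(\eta)=P\cN(\eta).
\end{equation}
Let $\X_0$ be the closed affine subspace of $\X$ on which $(\eta,\partial_t\eta)|_{t=0}=(\eta_0,u_0)$. It contains $\eta^\flat$. For $\eta\in\X_0$, admissibility and Lemma \ref{bog} give
\[
\eta^c(0)=\eta_0+\cB\big(\Psi(\eta_0)-\eta_0\big)=\eta_0,\qquad\partial_t\eta^c(0)=u_0-\cB(\cA_0^\top u_0)=u_0 .
\]
So $\Phi$ maps $\X_0$ to itself. By \eqref{Phi} and \eqref{mom}, a fixed point of $\Phi$ in $\X_0$ solves \eqref{lag}. Conversely, if $\eta\in\X_0$ solves \eqref{lag}, then $\eta-\eta^c$ is divergence-free and solves \eqref{lin} with $f=P(\cN(\eta)-\cT\eta^c)$. Hence $\eta=\Phi(\eta)$.

\vskip .05in
{\bf Step 3.} Suppose $\cI,\|\eta\|,\|\eta'\|\le1$. Lemmas \ref{linear}, \ref{N} and \ref{vol} give
\begin{align}
\|\Phi(\eta)\|&\le C\big(\cI+\|\eta\|^2\big),\label{f1}\\
\|\Phi(\eta)-\Phi(\eta')\|&\le C\big(\cI+\|\eta\|+\|\eta'\|\big)\|\eta-\eta'\|,\label{f2}\\
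\|\Phi(\eta)\|_{(s)}&\le C_s\big(\cI_s+(\cI+\|\eta\|)\|\eta\|_{(s)}\big).\label{f3}
\end{align}
We may also assume $\|\eta^\flat\|\le C\cI$. If $\varepsilon_0$ is small, $\Phi$ is a contraction on $\{\eta\in\X_0:\|\eta\|\le2C\cI\}$, and its fixed point is a global solution. The estimates of Theorem \ref{thm1} follow from \eqref{X}, \eqref{star}, Lemma \ref{N} and the bound $\|f\|_{L^\infty}\ls\sum_j2^{j/2}|f_j|_*$. Continuity in time follows from $u\in L^1_{\rm loc}X^2$, $\partial_tu\in L^1_{\rm loc}X^0$ and \eqref{w}.

\vskip .05in
{\bf Step 4.} All the operators above are causal, so \eqref{f1} and \eqref{f2} hold with time restricted to any interval $[0,\tau]$. Let $\eta'$ be another solution with the same data and with finite norm on bounded intervals. By dominated convergence in $j$, its norm on $[0,\tau]$ is continuous in $\tau$, and its limit as $\tau\to0$ is $O(\cI)$. By \eqref{f1} and a continuity argument, this norm stays below $2C\cI$, after decreasing $\varepsilon_0$ if necessary. Then \eqref{f2} gives $\eta'=\eta$.

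\vskip .05in
{\bf Step 5.} Choose $\varepsilon_s$ so that $C_s(1+2C)\varepsilon_s\le\frac12$. By \eqref{f3}, the iterates $\Phi^n(\eta^\flat)$ have weighted norm $O(\cI_s)$, uniformly in $n$. By Fatou's lemma so does their limit $\eta$, and by Lemma \ref{N} so does $w\in\cC_1(H^1)$. Since $\mu_j(t)\ge(1+\delta t)^{(s-2)/2}$ and $\|f\|_m^2\ls\sum_j\|f_j\|_m^2$, Theorem \ref{thm2} follows.
\end{proof}

\section{Optimality}

Let $\eta_0=w_0=0$ and $u_0\in D(A)$. Then $\Phi(0)$ solves the linearized problem with initial velocity $u_0$, so $\Phi(0)=\eta^L:=S(t)u_0$. Put $w^L=\kappa e_\gamma*\curl\partial_t\eta^L$. By \eqref{f2}, \eqref{wsharp} and \eqref{Au},
\begin{equation}\label{second}
\|\eta-\eta^L\|_{\X}+\|w-w^L\|_{\cC_1(H^1)}\ls\cI^2 .
\end{equation}
It is therefore enough to prove lower bounds for the linear flow. For part (i) this strategy is that of Elgindi--Masmoudi \cite{EM}. Norm inflation for MHD in the whole space at the same Sobolev index was proved by Chen--Nie--Ye \cite{CNY}.

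\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Choose a divergence-free $\psi\in C_c^\infty(\{|x|<\frac12\})$ with $|\db\psi(0)|=1$. Let $x_0=(0,0,\frac12)$ and
\[
\psi^m(x)=2^{-m}\psi(2^m(x-x_0)),\qquad\Xi=\frac1N\sum_{m=N+1}^{2N}\psi^m,\qquad u_0^N=\epsilon A\Xi=-\epsilon\Delta\Xi .
\]
By scaling, $\|\Xi\|_{B^{5/2}_{2,1}}\ls1$, $\|\Xi\|_{X^0}\ls4^{-N}$ and $|\db\Xi(x_0)|=1$. In particular, $\cI\ls\epsilon$ by \eqref{besov}. For $m\le m'$, the $H^{5/2}(\R^3)$ inner product of $\psi^m$ and $\psi^{m'}$ is at most $C\|\psi^m\|_3\|\psi^{m'}\|_2\ls2^{(m-m')/2}$. Hence $\|u_0^N\|_{1/2}\ls\epsilon N^{-1/2}$.

For real $\lambda\ge1$, the definition of $M(\lambda)$ gives
\[
\int_0^\infty\lambda e^{-\lambda t}\eta^L(t)\,dt=\lambda R(\lambda)u_0^N=\frac\epsilon{\nu_\lambda}\big(\Xi-R(\lambda)(\lambda^2+L)\Xi\big).
\]
By Lemma \ref{res},
\[
\|\db R(\lambda)(\lambda^2+L)\Xi\|_{L^\infty}\ls\|R(\lambda)(\lambda^2+L)\Xi\|_{X^2}\ls\lambda4^{-N}+\lambda^{-1}.
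\]
Fix $\lambda$ large and then take $N$ large, so that the left side is at most $\frac12$. Since $0<\nu_\lambda\le\nu$, we get $\sup_t|\db\eta^L(t,x_0)|\ge\epsilon/(2\nu)$. By \eqref{second},
\[
\sup_t\|b^N(t)-\bar b\|_{L^\infty}\ge\frac\epsilon{2\nu}-C\epsilon^2 .
\]
It remains to fix $\epsilon$ small, independently of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
By \eqref{second}, after multiplying $u_0$ by a small constant, it suffices to treat $(\eta^L,w^L)$. Fix a large $t$. Take $\xi=(0,t^{1/2})$ if $\delta=1$, and $\xi=(t^{-1/2},1)$ if $\delta=0$. Put
\[
V=e^{i\xi\cdot x_h}\sin(\pi x_3)\frac{(-\xi_2,\xi_1,0)}{|\xi|},\qquad
\Lambda=|\xi|^2+\pi^2,\qquad\beta=\frac{\bar b_1^2\xi_1^2+\pi^2\bar b_3^2}\Lambda .
\]
Then $\Lambda\sim1+\delta t$ and $\beta\sim1/t$. The field $V$ is divergence-free and vanishes on the walls. Since $\bar b_1\bar b_3\xi_1=0$, it satisfies $-\Delta V=\Lambda V$ and $-\db^2V=\beta\Lambda V$. The linear solution with initial velocity $V$ is therefore $y(\cdot)V$, where $y$ has Laplace transform $1/M_\xi(\lambda)$ and
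\[
M_\xi(\lambda)=\lambda^2+\Lambda\lambda\nu_\lambda+\beta\Lambda .
\]

To obtain data of finite energy, take $u_0=(-\partial_2\varphi,\partial_1\varphi,0)\sin(\pi x_3)$, where $\varphi(x_h)$ is real and $\hat\varphi\in C_c^\infty$ concentrates at $\pm\xi$. At each frequency the linear flow preserves the direction of this field and has zero pressure. It reduces to a scalar Dirichlet problem on $(0,1)$, which depends continuously on the frequency. So the ratios of norms computed below for $V$ are limits of the same ratios for such packets. In particular, Lemma \ref{res} applied to packets gives $|M_\xi(\lambda)|\gtrsim\Lambda|\lambda|$ for $|\arg\lambda|<\frac\pi2+\theta_0$.

The function $\tau\mapsto\Lambda y(\tau/\beta)$ has Laplace transform
\[
\frac{\beta\Lambda}{M_\xi(\beta\lambda)}=\frac1{\beta\lambda^2/\Lambda+\lambda\nu_{\beta\lambda}+1}\longrightarrow\frac1{\nu_0\lambda+1}\qquad\text{as }t\to\infty .
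\]
These transforms are uniformly $O(|\lambda|^{-1})$ in the sector. Put $Y(\tau)=\nu_0^{-1}e^{-\tau/\nu_0}$. Dominated convergence in the contour integral gives, locally uniformly in $\tau>0$,
\[
\Lambda y(\tau/\beta)\to Y(\tau),\qquad
\frac\Lambda\beta\,y'(\tau/\beta)\to Y'(\tau),\qquad
\frac\Lambda\beta\,(e_\gamma*y')(\tau/\beta)\to\frac{Y'(\tau)}\gamma .
\]
Since $\beta t\sim1$, we conclude that
\[
|y(t)|\sim\Lambda^{-1},\qquad|y(t+1)-y(t)|\sim|(e_\gamma*y')(t)|\sim(t\Lambda)^{-1}.
\]
Relative to the $L^2$ norm of the packet,
\[
\|V\|_2\sim\|\curl V\|_1\sim\Lambda,\qquad\|\db V\|_1\sim\beta^{1/2}\Lambda,\qquad\|V\|_{s-2}\sim\Lambda^{(s-2)/2}.
\]
Each of the four quantities in the statement is thus comparable to $\|u_0\|_0$, and hence to $(1+\delta t)^{-(s-2)/2}\|u_0\|_{s-2}$.
\end{proof}

\end{document}
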